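\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=160mm,textheight=221mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\asc}{\operatorname{asc}}

\title{Hwang's $e$-positivity conjecture holds\\ for shapes with one long row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang divided the proper colorings of a natural unit interval graph into flip classes and conjectured that every class has an $e$-positive generating function. This is stronger than the recently proved positivity conjectures of Stanley--Stembridge and Shareshian--Wachs. We prove Hwang's conjecture for the coefficient of $e_\lambda$ whenever $\lambda_2\le2$, a range that contains the hook and two-column cases settled by Hwang. Each such coefficient is given by a subtraction-free sum over the acyclic orientations in the class. The proof works for all claw-free graphs, so it also covers the circular version of the conjecture. We do not prove the conjecture for all shapes.
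\end{abstract}

\section{Introduction}\label{section:introduction}

Stanley's chromatic symmetric function $X_G(\bm x)$ \cite{stanley} is the generating function for the proper colorings of a graph $G$. For unit interval graphs, Hikita \cite{hikita} showed that its expansion in elementary symmetric functions is nonnegative, which completed the proof of the Stanley--Stembridge conjecture. Shareshian and Wachs \cite{sw} had predicted that the same is true for the colorings with any fixed number of ascents, and this is now a theorem of OpenAI \cite{openai}. Ellzey \cite{ellzey} and Alexandersson and Panova \cite{ap} made the corresponding prediction for proper circular arc digraphs, and Vailaya \cite{vailaya} proved its ungraded case.

These results leave open how small a set of colorings can be while remaining $e$-positive. Hwang \cite{hwang} introduced a local move on acyclic orientations, called a flip, which preserves the number of ascents. He proved that the colorings in a single flip class have a symmetric generating function, and conjectured that it is $e$-positive \cite[Conjecture~3.10]{hwang}. The classes can be far smaller than the levels of the ascent statistic: for the complete graph, every acyclic orientation forms its own class. The algebra behind flips was also studied by Blasiak, Eriksson, Pylyavskyy, and Siegl \cite{beps}.

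Hwang verified his conjecture for the coefficients of hook shape $(a,1^j)$ and of two-column shape $(2^i,1^j)$. He also pointed out that flips make sense for circular graphs \cite[Section~5.1]{hwang}, and Vailaya \cite[Section~8]{vailaya} asked whether his formula for these graphs can be refined accordingly. Alexandersson and Dai \cite{ad} proved an analogue for circular LLT polynomials and record the chromatic conjecture as open. The proofs in \cite{hikita,openai,vailaya} do not keep track of flip classes.

This paper proves the conjecture, in both the linear and the circular setting, for all shapes $(a,2^i,1^j)$. We work in Hwang's algebra, where a power sum counts pyramids in the sense of Viennot \cite{viennot}, and we place a set of vertices colored with two colors on top of a pyramid. The coefficients we want come from dividing the resulting generating function by a polynomial $1+s+t$. With a single color, the analogous division can be carried out one orientation at a time, and it gives hook formulas of the kind found in \cite{hwang} and \cite[Theorem~1.6]{mcnulty}. With two colors, it cannot. Our main step is to move weight between orientations in the same class, introducing signs, in such a way that the contribution of every orientation becomes divisible by $1+s+t$ and the quotient is nonnegative.

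The result is partial. It says nothing about the shapes excluded in Theorem~\ref{thm:positive}, such as $(3,3)$ in a graph with three independent vertices. Some restriction is unavoidable in the generality of that theorem (Example~\ref{ex:net}).

Section~\ref{section:defs} defines flip classes, and Section~\ref{section:algebra} recalls their description by noncommutative symmetric functions. Section~\ref{section:roofs} introduces the weights and states the explicit formula, Theorem~\ref{thm:main}, whose proof occupies Section~\ref{section:proof}. In Section~\ref{section:positivity} we deduce the following theorem. Here $\alpha(G)$ is the largest size of an independent set, and $\lambda_i=0$ if $\lambda$ has fewer than $i$ parts.

\begin{theorem}\label{thm:positive}
Let $G$ be a claw-free graph, for instance a unit interval graph or a proper circular arc graph. Let $\cC$ be a flip class of acyclic orientations of $G$, and let $X_\cC(\bm x)$ be the generating function of the proper colorings whose orientation lies in $\cC$. Then the coefficient of $e_\lambda$ in $X_\cC(\bm x)$ is nonnegative whenever $\lambda_2\le2$, and more generally whenever
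\[
\lambda_2\le\lambda_{\alpha(G)}+2.
\]
\end{theorem}

\section{Definitions}\label{section:defs}

Throughout, $G$ is a finite simple graph with $n$ vertices that is \emph{claw-free}, meaning that no vertex has three pairwise nonadjacent neighbors. We write $G[S]$ for the subgraph induced on $S$, which is again claw-free. We use the standard bases $e_\lambda,h_\lambda,m_\lambda$ and the power sums $p_k$ in the ring $\Lambda$ of symmetric functions, and we let $\bN=\{0,1,2,\dots\}$.

We regard an acyclic orientation $O$ as a partial order on the vertices, with $v<w$ if there is a directed path from $v$ to $w$. An \emph{upper set} is a set of vertices that contains everything above each of its elements. A proper coloring $\kappa$ by positive integers determines the acyclic orientation $O(\kappa)$ in which every edge points toward its larger color.

\begin{definition}[\cite{hwang}]\label{def:flip}
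Suppose that two distinct vertices $v,v'$ both cover $w$ in $O$, or are both covered by $w$. The \emph{flip} at $(v,w,v')$ reverses the edges $vw$ and $wv'$. A \emph{flip class} is an equivalence class of acyclic orientations under flips. For a flip class $\cC$, let
\[
X_\cC(\bm x)=\sum_{O(\kappa)\in\cC}\ \prod_{v\in V(G)}x_{\kappa(v)}.
\]
\end{definition}

The proof of Lemma~\ref{lem:basis} shows that a flip preserves acyclicity. Summing over the classes gives $X_G(\bm x)$.

\begin{example}\label{ex:paw}
Let $G$ be the triangle on $1,2,3$ together with the edge $34$. The orientation with $1<3<2$ and $3<4$ flips to the one with $1<2<3$ and $4<3$, and these two form a class. The chain $2<1<3<4$ forms another. In all three orientations, exactly three edges point toward the larger label, so the ascent statistic does not separate the two classes.
\end{example}

Hwang states his conjecture for colorings in which a vertex may receive several colors. That case is contained in ours. Replace each vertex by a clique of the appropriate size, which keeps the graph claw-free, and fix a total order on each of these cliques. An edge inside one of them lies in no induced path on three vertices, so no flip reverses it. Hence Hwang's classes are flip classes of the enlarged graph.

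\section{Noncommutative symmetric functions}\label{section:algebra}

For unit interval graphs, the results of this section are due to Hwang \cite{hwang}; see also \cite{beps}, and \cite{stanley98} for the commutative version. We include proofs because we need them for all claw-free graphs.

\begin{definition}
Let $\cU$ be the $\bZ$-algebra generated by $u_v$ for $v\in V(G)$, in which every word with a repeated letter is zero and
\begin{align}
u_vu_{v'}&=u_{v'}u_v&&\text{if $v$ and $v'$ are nonadjacent},\label{eq:commute}\\
u_wu_vu_{v'}&=u_vu_{v'}u_w&&\text{if $v,w,v'$ is an induced path}.\label{eq:flip}
\end{align}
For an acyclic orientation $O$ of an induced subgraph, let $u_O$ be the product of the generators along any linear extension of $O$, from bottom to top. For an independent set $I$, let $u_I=\prod_{v\in I}u_v$.
\end{definition}

\begin{lemma}\label{lem:basis}
The element $u_O$ depends only on the flip class of $O$. As $\cC$ ranges over the flip classes of all induced subgraphs of $G$, the resulting elements form a basis of $\cU$.
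\end{lemma}

\begin{proof}
A basis of $\cU$ is given by the words without repeated letters, taken up to the moves \eqref{eq:commute} and \eqref{eq:flip}. Any two linear extensions of a poset are connected by exchanges of consecutive incomparable elements. So words up to \eqref{eq:commute} are the same as acyclic orientations of induced subgraphs.

A move \eqref{eq:flip} performs a flip on the orientation. Conversely, suppose $v$ and $v'$ cover $w$. They are incomparable, so $v,w,v'$ is an induced path. The elements other than $w$ that lie strictly below $v$ or $v'$ form a lower set, since none of them is above $w$. Some linear extension therefore begins with these elements and continues with $w,v,v'$. Applying \eqref{eq:flip} there reverses exactly the edges $vw$ and $wv'$. The case where $w$ covers $v$ and $v'$ is symmetric.
\end{proof}

We write $[\cC]f$ for the coefficient of the class $\cC$ in $f\in\cU$. A product of two basis elements is a basis element or zero. Let
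\[
E(y)=\sum_kE_ky^k=\sum_{I\text{ independent}}y^{|I|}u_I.
\]
A vertex of degree at least three in a bipartite graph is the center of a claw. Thus every component of a bipartite induced subgraph of $G$ is a path or an even cycle. For such a component $K$, let $K^+$ and $K^-$ be its two color classes, named so that $|K^+|\ge|K^-|$. From now on,
\[
s=y+y',\qquad t=yy',\qquad \theta=1+s+t.
\]
We grade $\bZ[s,t]$ by $\deg s=1$ and $\deg t=2$.

\begin{lemma}\label{lem:twocolor}
If $K$ is an induced path with an odd number of vertices, then $u_{K^+}u_{K^-}=u_{K^-}u_{K^+}$. Moreover,
\begin{equation}\label{eq:twocolor}
E(y)E(y')=\sum_{G[S]\text{ bipartite}}\ \prod_Kf_K,\qquad
f_K=\begin{cases}
t^k\,(u_{K^+}u_{K^-}+u_{K^-}u_{K^+}),&|K|=2k,\\
s\,t^k\,u_{K^+}u_{K^-},&|K|=2k+1,
\end{cases}
\end{equation}
where $K$ ranges over the components of $G[S]$.
\end{lemma}

\begin{proof}
In an odd path, each $w\in K^-$ has exactly two neighbors in $K^+$. By \eqref{eq:commute} and \eqref{eq:flip}, $u_w$ commutes with $u_{K^+}$, which proves the first claim.

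The product $E(y)E(y')$ is a sum over pairs of disjoint independent sets. Group the pairs by their union $S$. Generators from different components of $G[S]$ commute, and the two colorings of a component $K$ contribute
\[
y^{|K^+|}y'^{|K^-|}u_{K^+}u_{K^-}+y^{|K^-|}y'^{|K^+|}u_{K^-}u_{K^+}=f_K.\qedhere
\]
\end{proof}

The right side of Equation~\eqref{eq:twocolor} is symmetric in $y$ and $y'$, so the $E_k$ commute. Hence $e_k\mapsto E_k$ defines a ring homomorphism $\Lambda\to\cU$, which we denote by $f\mapsto f(\bm u)$.

\begin{lemma}\label{lem:cauchy}
For every flip class $\cC$, the function $X_\cC(\bm x)$ is symmetric, and the coefficient of $e_\lambda$ in it is
\[
c_\lambda(\cC)=[\cC]\,m_\lambda(\bm u).
\]
If $\lambda_1\le2$, then $c_\lambda(\cC)\ge0$.
\end{lemma}

\begin{proof}
Listing the color classes of a coloring in increasing order of color shows that $X_\cC(\bm x)=[\cC]\,E(x_1)E(x_2)\cdots$. By the dual Cauchy identity,
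\[
E(x_1)E(x_2)\cdots=\sum_\lambda m_\lambda(\bm x)\,e_\lambda(\bm u)=\sum_\lambda e_\lambda(\bm x)\,m_\lambda(\bm u).
\]
In two variables this reads
\begin{equation}\label{eq:F}
E(y)E(y')=\sum_{i,j\ge0}m_{(2^i,1^j)}(\bm u)\,t^is^j,
\end{equation}
so the last claim follows from Equation~\eqref{eq:twocolor}.
\end{proof}

\begin{lemma}\label{lem:pyramid}
For $a\ge1$, we have $h_a(\bm u)=\sum_Ou_O$, where $O$ ranges over the acyclic orientations of all induced subgraphs with $a$ vertices. Restricting the sum to those $O$ with exactly one minimal element gives $p_a(\bm u)$.
\end{lemma}

\begin{proof}
Let $H_a$ be the first sum, with $H_0=1$, and let $\mu(O)$ be the number of minimal elements of $O$. Choosing $k$ minimal elements to list first gives $E_kH_{a-k}=\sum_O\binom{\mu(O)}ku_O$. Therefore $\sum_k(-1)^kE_kH_{a-k}=0$ for $a\ge1$, and $H_a=h_a(\bm u)$ by induction. Next, $p_a=\sum_k(-1)^{k-1}k\,e_kh_{a-k}$, while $\sum_k(-1)^{k-1}k\binom\mu k$ equals $1$ for $\mu=1$ and $0$ for $\mu\ge2$.
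\end{proof}

\section{Roof weights}\label{section:roofs}

\begin{definition}\label{def:roof}
Let $O$ be an acyclic orientation of $G$. Let $L_1$ be the set of maximal elements of $O$, and let $L_2$ be the set of maximal elements that remain after deleting $L_1$. A vertex is \emph{deep} if it belongs to neither. A \emph{roof} of $O$ is a connected component $K$ of $G[L_1\cup L_2]$. For a roof $K$, put
\[
\ell_1(K)=|K\cap L_1|,\qquad \ell_2(K)=|K\cap L_2|,\qquad r(K)=|\{v\in K\cap L_2:v\text{ is minimal in }O\}|.
\]
\end{definition}

The sets $L_1$ and $L_2$ are independent, so a roof is a path or an even cycle and $|\ell_1(K)-\ell_2(K)|\le1$. The elements above a vertex of $L_2$ are exactly its neighbors in $L_1$, and there is at least one of them.

\begin{definition}\label{def:Z}
For a roof $K$ with $\ell_1=\ell_1(K)$ and $\ell_2=\ell_2(K)$, and for $0\le r\le\min(\ell_1,\ell_2)$, let
\[
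Z(K,r)=\begin{cases}
t^r(1+s)^{\ell_1-\ell_2}\,\theta^{\ell_2-r},&\ell_2\le\ell_1,\\[4pt]
\displaystyle\sum_{k=1}^{\ell_1-r}\theta^kt^{\ell_1-k},&\ell_2=\ell_1+1,
\end{cases}
\]
where an empty sum is zero.
\end{definition}

\begin{lemma}\label{lem:divisible}
Suppose $G$ is connected and $O$ has a deep vertex. Then $r(K)\le\ell_1(K)$ for every roof $K$, and
\[
\prod_KZ(K,r(K))\in\theta\cdot\bN[s,t].
\]
\end{lemma}

\begin{proof}
Suppose $r(K)>\ell_1(K)$. Then $K$ is a path with both ends in $L_2$, and every vertex of $K\cap L_2$ is minimal. All neighbors of these vertices lie above them, and hence lie in $K$. A vertex $w\in K\cap L_1$ has two nonadjacent neighbors $v,v'\in K\cap L_2$. Since $G$ is claw-free, any other neighbor of $w$ is adjacent to $v$ or $v'$, so it also lies in $K$. By connectedness $K$ is all of $G$, which contradicts the existence of a deep vertex.

Each $Z(K,r)$ lies in $\bN[s,t]$, and it lies in $\theta\cdot\bN[s,t]$ when $r<\ell_2(K)$. A deep vertex is below some vertex of $L_2$, which is therefore not minimal. The roof containing that vertex has $r(K)<\ell_2(K)$.
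\end{proof}

\begin{definition}\label{def:Q}
Let $G$ be connected with $n\ge3$. The \emph{roof weight} of an acyclic orientation $O$ of $G$ is
\[
Q_O=\begin{cases}
\displaystyle\frac1\theta\prod_KZ(K,r(K)),&\text{if exactly one minimal element of $O$ is deep},\\[6pt]
k\,t^{k-1},&\text{if no vertex is deep, $|L_1|=k+1$, and $|L_2|=k$},\\[4pt]
0,&\text{otherwise}.
\end{cases}
\]
\end{definition}

The second case occurs only when $G$ is a path with an odd number of vertices, and then for a single orientation. By Lemma~\ref{lem:divisible}, we always have $Q_O\in\bN[s,t]$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected claw-free graph with $n\ge3$ vertices. For every flip class $\cC$ of $G$,
\[
\sum_{\substack{a\ge3,\ i,j\ge0\\a+2i+j=n}}c_{(a,2^i,1^j)}(\cC)\,t^is^j=\sum_{O\in\cC}Q_O.
\]
\end{theorem}

\begin{example}
Consider the class of size two in Example~\ref{ex:paw}. The first orientation has one roof, with $(\ell_1,\ell_2,r)=(2,1,0)$, so its weight is $1+s$. The second has one roof, with $(\ell_1,\ell_2,r)=(1,2,1)$, so its weight is $0$. This agrees with $X_\cC=e_4+e_{31}$.
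\end{example}

\begin{example}
On the path with vertices $1,\dots,5$, the six orientations with two ascents form a flip class. Their weights are as follows.
\[
\begin{array}{c|c||c|c}
O&Q_O&O&Q_O\\\hline
1>2>3<4<5&1+s+t&1<2<3>4>5&0\\
1>2<3>4<5&2t&1<2>3<4>5&0\\
1>2<3<4>5&0&1<2>3>4<5&0
\end{array}
\]
The total is $1+s+3t$, which accounts for the first three terms of $X_\cC=e_5+e_{41}+3e_{32}+e_{221}$. The last term comes from Equation~\eqref{eq:twocolor}.
\end{example}

\section{Proof of the main theorem}\label{section:proof}

Call an acyclic orientation \emph{shallow} if it has no chain of three vertices. Its underlying graph is then bipartite, and a connected bipartite graph with at least two vertices has exactly two shallow orientations. For an odd path, Lemma~\ref{lem:twocolor} says that these two orientations are equal in $\cU$. We may therefore split the coefficient $st^k$ in Equation~\eqref{eq:twocolor} between them as we like, and we use
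\[
s\,t^k=(1+s)t^k-t^k.
\]

\begin{definition}\label{def:wt}
For a shallow orientation $\Phi$ of an induced subgraph, let $\wt(\Phi)$ be the product over its components $K$ of
\[
\begin{cases}
s,&|K|=1,\\
t^k,&|K|=2k,\\
(1+s)\,t^k,&|K|=2k+1\ge3\text{ and the ends of $K$ are maximal},\\
-t^k,&|K|=2k+1\ge3\text{ and the ends of $K$ are minimal}.
\end{cases}
\]
\end{definition}

With this definition, Lemma~\ref{lem:twocolor} becomes
\begin{equation}\label{eq:lift}
E(y)E(y')=\sum_{\Phi\text{ shallow}}\wt(\Phi)\,u_\Phi.
\end{equation}
We now sum these weights over the shallow upper sets of a fixed orientation, where an upper set carries the induced orientation.

\begin{proposition}\label{prop:sum}
Let $O$ be an acyclic orientation of $G$, and let $\Phi$ range over its shallow upper sets. For $S\subseteq L_2$,
\begin{equation}\label{eq:fixedS}
\sum_{\Phi\cap L_2=S}\wt(\Phi)=\prod_Kz(K,|S\cap K|),\qquad
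z(K,k)=\begin{cases}t^k(1+s)^{\ell_1(K)-k},&k\le\ell_1(K),\\-t^{k-1},&k=\ell_1(K)+1,\end{cases}
\end{equation}
where $K$ ranges over the roofs. If $R\subseteq L_2$ satisfies $|R\cap K|\le\ell_1(K)$ for every roof, then
\begin{equation}\label{eq:forced}
\sum_{\Phi\supseteq R}\wt(\Phi)=\prod_KZ(K,|R\cap K|).
\end{equation}
\end{proposition}

\begin{proof}
A deep vertex is the bottom of a chain of three vertices, so a shallow upper set lies in $L_1\cup L_2$. Let $N(S)$ be the set of neighbors of $S$ in $L_1$. The shallow upper sets with $\Phi\cap L_2=S$ consist of $S\cup N(S)$ together with an arbitrary subset of $L_1\setminus N(S)$. The vertices in this last subset are isolated in $G[\Phi]$. Summing over it therefore gives a factor $1+s$ for each vertex of $L_1\setminus N(S)$.

Let $J$ be a component of $G[S\cup N(S)]$, with $k$ vertices in $S$ and $k'$ vertices in $N(S)$. If $k'\in\{k,k+1\}$, its weight is $t^k(1+s)^{k'-k}$. Otherwise $k'=k-1$, and its weight is $-t^{k-1}$. In that case every vertex of $J\cap L_1$ has two neighbors in $J$, so it has no further neighbor in its roof. The neighbors of $J\cap L_2$ in the roof belong to $N(S)$ and hence to $J$. So $J$ is an entire roof $K$, with $|S\cap K|=\ell_1(K)+1$. Multiplying these factors within each roof gives Equation~\eqref{eq:fixedS}.

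For Equation~\eqref{eq:forced}, we sum over $S\supseteq R$ one roof at a time. Fix $K$, and put $r=|R\cap K|$ and $d=\ell_2-r$. If $\ell_2\le\ell_1$, the binomial theorem gives
\[
\sum_{k=0}^d\binom dkt^{r+k}(1+s)^{\ell_1-r-k}=t^r(1+s)^{\ell_1-\ell_2}\theta^d=Z(K,r).
\]
If $\ell_2=\ell_1+1$, then $d=\ell_1-r+1\ge1$. Using $1+s=\theta-t$, the sum is
\begin{align*}
t^r\left(\sum_{k=0}^{d-1}\binom dkt^k(1+s)^{d-1-k}-t^{d-1}\right)
&=t^r\left(\frac{\theta^d-t^d}{\theta-t}-t^{d-1}\right)\\
&=t^r\sum_{k=1}^{d-1}\theta^kt^{d-1-k}=Z(K,r).\qedhere
\end{align*}
\end{proof}

In the last computation, the negative weight removes the only term that is not a multiple of $\theta$. This is the reason for the choice made in Definition~\ref{def:wt}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute the polynomial
\[
W=[\cC]\sum_{a\ge1}p_a(\bm u)\,E(y)E(y')
\]
in two ways. For polynomials in $s$ and $t$, write $f\equiv f'$ if they agree in all degrees at most $n-3$.

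First we use symmetric functions. In commuting variables $\xi_1,\xi_2,\dots$, let
\[
F=\prod_l(1+s\xi_l+t\xi_l^2),\qquad F_a=\sum_k\xi_k^a\prod_{l\ne k}(1+s\xi_l+t\xi_l^2)\qquad(a\ge1).
\]
Then $F(\bm u)=E(y)E(y')$ by Equation~\eqref{eq:F}, and
\[
p_aF=F_a+sF_{a+1}+tF_{a+2}.
\]
Let $g_a=[\cC]F_a(\bm u)$. This polynomial is homogeneous of degree $n-a$, and it vanishes for $a>n$. For $a\ge3$ we have $F_a=\sum_{i,j}m_{(a,2^i,1^j)}t^is^j$, so $g=\sum_{a\ge3}g_a$ is the left side of the theorem. Now
\[
W=\sum_{a\ge1}(g_a+sg_{a+1}+tg_{a+2})=\theta g+g_1+(1+s)g_2,
\]
and the last two terms involve only the degrees $n-2$ and $n-1$. Hence
\begin{equation}\label{eq:first}
W\equiv\theta g.
\end{equation}

Second, we expand using Lemma~\ref{lem:pyramid} and Equation~\eqref{eq:lift}. A nonzero product $u_{O'}u_\Phi$ that uses every vertex equals $u_O$, where $O$ extends $O'$ and $\Phi$ by directing all remaining edges toward $\Phi$. In this way, the pairs $(O',\Phi)$ correspond bijectively to the orientations $O$ of $G$ with a chosen upper set $\Phi$. The minimal elements of $O'$ are the minimal elements of $O$ outside $\Phi$. Therefore
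\[
W=\sum_{O\in\cC}W_O,\qquad W_O=\sum_\Phi\wt(\Phi),
\]
where $\Phi$ ranges over the shallow upper sets of $O$ that omit exactly one minimal element of $O$. Since $G$ is connected and $n\ge3$, no vertex of $L_1$ is minimal. We claim that $W_O\equiv\theta Q_O$, and we check this according to the number of deep minimal elements.

If there are at least two, then no $\Phi$ qualifies, and $W_O=0=Q_O$.

If there is exactly one, then $\Phi$ qualifies precisely when it contains the set $R$ of minimal elements in $L_2$. By Lemma~\ref{lem:divisible}, Equation~\eqref{eq:forced} applies to $R$, and it gives $W_O=\theta Q_O$.

If there is none, then no vertex is deep, $G$ is a single roof, and $L_2$ is the set of minimal elements. Summing Equation~\eqref{eq:fixedS} over the sets $S=L_2\setminus\{v\}$ gives
\[
W_O=\ell_2\,t^{\ell_2-1}(1+s)^{\ell_1-\ell_2+1}.
\]
The lowest term has degree $2\ell_2-2$. Since $n=\ell_1+\ell_2$, this degree is $n-3$ when $\ell_1=\ell_2+1$ and is larger otherwise. So again $W_O\equiv\theta Q_O$.

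Together with Equation~\eqref{eq:first}, this shows $\theta g\equiv\theta\sum_{O\in\cC}Q_O$. The constant term of $\theta$ is $1$, so $g\equiv\sum_{O\in\cC}Q_O$. It remains to see that neither side has a term of degree greater than $n-3$. This is clear for $g$ and for the second case of Definition~\ref{def:Q}. In the first case, every $\Phi$ in $W_O$ has $\deg\wt(\Phi)\le|\Phi|\le n-1$, so $Q_O=W_O/\theta$ has degree at most $n-3$.
\end{proof}

\section{Flip classes and \texorpdfstring{$e$}{e}-positivity}\label{section:positivity}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose first that $\lambda_2\le2$ and that $G$ is connected. If $\lambda_1\le2$, we use Lemma~\ref{lem:cauchy}. If $\lambda_1\ge3$, then $c_\lambda(\cC)\ge0$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:divisible}.

If $G$ is disconnected, a flip class is a product of flip classes of the components, and $X_\cC$ is the product of their generating functions. Any partition formed from some of the parts of $\lambda$ also has second part at most $2$, so again $c_\lambda(\cC)\ge0$. Applying this to all induced subgraphs of $G$ shows that $m_\nu(\bm u)$ is a nonnegative combination of the basis of $\cU$ whenever $\nu_2\le2$.

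Finally, let $\alpha=\alpha(G)$. Since $E_k=0$ for $k>\alpha$, the map $\Lambda\to\cU$ factors through the symmetric polynomials in $\alpha$ variables. Thus $m_\lambda(\bm u)=0$ if $\lambda$ has more than $\alpha$ parts, and otherwise
\[
m_\lambda(\bm u)=E_\alpha^{\lambda_\alpha}\,m_\nu(\bm u),\qquad\nu=(\lambda_1-\lambda_\alpha,\dots,\lambda_{\alpha-1}-\lambda_\alpha).
\]
For unit interval graphs, this identity is Hwang's form of the recurrence of Harada and Precup \cite{hp,hwang}. If $\lambda_2\le\lambda_\alpha+2$, then $\nu_2\le2$, so both factors are nonnegative in $\cU$ and so is their product.
\end{proof}

In a proper circular arc digraph, every induced path on three vertices is a directed path \cite{ellzey}. An \emph{ascent} of a coloring $\kappa$ is an arc $v\to w$ with $\kappa(v)<\kappa(w)$. The number of ascents depends only on $O=O(\kappa)$, and we denote it by $\asc(O)$.

\begin{corollary}\label{cor:circular}
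Let $\Gamma$ be a connected proper circular arc digraph with $n\ge3$ vertices and no pair of opposite arcs. If $a\ge3$ and $a+2i+j=n$, then the coefficient of $e_{(a,2^i,1^j)}$ in the chromatic quasisymmetric function $X_\Gamma(\bm x;q)$ is
\[
\sum_Oq^{\asc(O)}\,[t^is^j]Q_O,
\]
where $O$ ranges over the acyclic orientations of the underlying graph. The same formula holds within each flip class.
\end{corollary}

\begin{proof}
The underlying graph is claw-free, since two edges of a claw would both enter or both leave its center. A flip changes only the two edges of an induced path. This path is directed in $\Gamma$, so exactly one of its arcs is an ascent, both before and after the flip. Hence $\asc$ is constant on flip classes, and we apply Theorem~\ref{thm:main} to each class.
\end{proof}

Proposition~\ref{prop:sum} also gives information about all the remaining shapes at once. For a partition $\lambda$, let $n_1(\lambda)$ and $n_{\ge2}(\lambda)$ count the parts that are equal to $1$ and at least $2$, respectively.

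\begin{theorem}\label{thm:sink}
For every flip class $\cC$ of a claw-free graph,
\[
\sum_\lambda c_\lambda(\cC)\,(1+s)^{n_1(\lambda)}(1+s+t)^{n_{\ge2}(\lambda)}=\sum_{O\in\cC}\ \prod_KZ(K,0),
\]
where $K$ ranges over the roofs of $O$. In particular, the left side lies in $\bN[s,t]$.
\end{theorem}

\begin{proof}
We have
\[
\Bigl(\sum_{a\ge0}h_a\Bigr)F=\prod_l\frac{1+s\xi_l+t\xi_l^2}{1-\xi_l}=\prod_l\bigl(1+(1+s)\xi_l+\theta\xi_l^2+\theta\xi_l^3+\cdots\bigr).
\]
Evaluating at $\bm u$ and taking the coefficient of $\cC$ gives the left side. By Lemma~\ref{lem:pyramid} and Equation~\eqref{eq:lift}, the same coefficient is the sum of $\wt(\Phi)$ over all $O\in\cC$ and all shallow upper sets $\Phi$ of $O$. Now use Equation~\eqref{eq:forced} with $R=\emptyset$.
\end{proof}

At $t=0$, the product over the roofs is $(1+s)^{|L_1|}$. So Theorem~\ref{thm:sink} specializes to Stanley's sink theorem \cite[Theorem~3.3]{stanley}, restricted to a flip class. Crew and Zhang \cite{cz} have also used later layers of an acyclic orientation to extend the sink theorem.

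\begin{example}\label{ex:net}
The net is a triangle with a pendant edge at each vertex, and it is claw-free. By Lemma~\ref{lem:pyramid}, the coefficients of its flip classes in $p_6(\bm u)$ add up to $12$, the number of acyclic orientations with one minimal element. Their coefficients in $p_3(\bm u)^2$ vanish, because the net cannot be split into two connected triples. Since $m_{(3,3)}=(p_3^2-p_6)/2$, we get $\sum_\cC c_{(3,3)}(\cC)=-6$. Here $\alpha=3$ and $\lambda_3=0$, so the constant $2$ in Theorem~\ref{thm:positive} is optimal for claw-free graphs.
\end{example}

\section{Further directions}\label{section:conclusions}

Hwang's conjecture remains open for general shapes. By Example~\ref{ex:net}, a proof for $\lambda_2=3$ must use more about unit interval graphs than the absence of claws.

Our argument suggests a way to organize the general case. Write $\varepsilon_k=e_k(y_1,\dots,y_N)$. The product $E(y_1)\cdots E(y_N)$ has many expressions as a weighted sum of orientations, all equal in $\cU$. Is there one for which every polynomial $W_O$ is, in degrees at most $n-N-1$, a nonnegative multiple of $1+\varepsilon_1+\dots+\varepsilon_N$? This would prove the conjecture for $\lambda_2\le N$. For $N=2$ the roofs are paths and cycles, and it is not clear what should replace them for $N=3$.

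Haiman's conjecture \cite{haiman} on monomial characters of Kazhdan--Lusztig basis elements is a different strengthening of the Shareshian--Wachs theorem, and McNulty \cite{mcnulty} recently proved it for hooks. It would be interesting to know whether the division by $1+s+t$ has a counterpart there that reaches the shapes $(a,2^i,1^j)$.

\end{document}
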